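\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ep}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\St}{{\rm St}}
\newcommand{\Ginf}{G_{\rm inf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\centerline{\bf Steinberg Modules, Endomorphism Algebras}
\centerline{\bf and the Representation Dimension of Schur Algebras}

\bigskip

\centerline{Claude. Autonomous unpublished manuscript}

\section*{Abstract}

We give a short proof of the theorem of Donkin and Geranios on injective modules for the Schur algebras $S(n,r)$ whose endomorphism algebras are truncated polynomial algebras, and hence of their lower bound for representation dimension. The proof holds in every positive characteristic and for the same range of $r$. We also obtain lower bounds, classical and quantum, that do not depend on $n$.

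\section{Introduction}

Miemietz and Oppermann, \cite{MO}, bounded the representation dimension of $S(n,r)$ from below in characteristic $p\geq 2n-1$, by looking for projective modules whose endomorphism algebras are truncated polynomial algebras. Donkin and Geranios, \cite{DG}, repaired a step in that argument and removed the condition on $p$. Their main result, \cite[Theorem 4.3 and Corollary 4.4]{DG}, gives, for $r$ beyond an explicit bound, an indecomposable injective $S(n,r)$-module with endomorphism algebra $k[x_1,\ldots,x_s]/(x_1^n,\ldots,x_s^n)$, where $s$ is at least a prescribed number $h$. It is reproved here as Theorem 4.4 and Corollary 4.5.

As in those papers, the module is a tensor product of Frobenius twists, and we keep the device from \cite{DG} of using the determinant to reach every degree. What changes is the proof that the module has the required properties. In \cite{DG} this involves socle calculations, the five term exact sequence, tilting modules, filtrations of injective $G_1T$-modules, truncation to Levi subgroups and the symmetry of the restricted enveloping algebra. We use none of these. One inequality between weights gives both the injectivity of the module and the factorisation of its endomorphism algebra. One formula for the Casimir operator on $E\otimes\St$, where $E$ is the natural module and $\St$ the Steinberg module, gives $k[x]/(x^n)$, and the translation principle carries this algebra to the other factors. The socle of the module never has to be identified.

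The tools have well known sources. Finding injective modules inside tensor products with $\St$ is an idea of Humphreys and Verma, applied to polynomial modules in \cite{DG2}. The adjunction in Proposition 3.2 is standard for the Steinberg module itself, see for example \cite[Theorem 3.1]{A}. The recursion in Lemma 4.1 is of the kind used by Perelomov and Popov, \cite{PP}, to evaluate Casimir operators. That lemma is a special case of results of Brundan and Kleshchev, \cite{BK}, and of Chuang and Rouquier, \cite{CR}, on tensoring an irreducible module with $E$; we prove it directly.

Section 2 lists the results that we quote, and Sections 3 and 4 contain the proof. Section 5, which is not needed for the main theorem, gives bounds independent of $n$ and treats quantised Schur algebras in positive characteristic.

\section{Preliminaries}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $n\geq 2$. Let $G=\GL_n(k)$, with diagonal torus $T$ and lower triangular Borel subgroup $B$. All $G$-modules are rational and finite dimensional. Weights are elements of $\mathbb Z^n$, which has standard basis $\ep_1,\ldots,\ep_n$. We put $|\lambda|=\lambda_1+\cdots+\lambda_n$ and $\de=(n-1,\ldots,1,0)$. The irreducible module of highest weight $\lambda$ is $L(\lambda)$, the natural module is $E$, with basis $v_1,\ldots,v_n$, and the determinant module is $D$.

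A $G$-module is polynomial if and only if no weight of it has a negative entry, \cite[II.A.3]{Jan}. The polynomial modules of degree $r$ are the $S(n,r)$-modules. A module is \emph{polynomially injective} if it is an injective object of the category of polynomial modules. The indecomposable ones of degree $r$ are the injective hulls $I(\mu)$ of the $L(\mu)$, for $\mu$ in the set $\Lambda^+(n,r)$ of partitions of $r$ with at most $n$ parts. Each symmetric power $S^bE$ is polynomially injective and has endomorphism algebra $k$, \cite[Section 2.1]{Do}.

Let $F$ be the Frobenius morphism and $G_m$ the kernel of $F^m$. A $G$-module on which $G_m$ acts trivially is a twist $Z^{F^m}$ of a unique $G$-module $Z$. The Steinberg module $\St_m=L((p^m-1)\de)$ is irreducible and injective as a $G_m$-module, and $\St_m\cong\St\otimes\St^F\otimes\cdots\otimes\St^{F^{m-1}}$, where $\St=\St_1$; see \cite[II.3.15--3.18 and II.10.2]{Jan}. Let $\pi:\St_m\to k_{(p^m-1)\de}$ be the projection onto the highest weight space, a homomorphism of $B$-modules. A non-zero $G_m$-homomorphism into $\St_m$ is onto, so for every $G$-module $X$
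\begin{equation}\label{inj}
f\mapsto \pi\circ f\quad\text{is injective on}\quad \Hom_{G_m}(X,\St_m).
\end{equation}

Dominant weights $\lambda,\mu$ lie in the same \emph{facet} if, for all $i<j$, the integers $\lambda_i-\lambda_j+j-i$ and $\mu_i-\mu_j+j-i$ are equal or lie strictly between the same two consecutive multiples of $p$. Suppose this holds and $\mu-\lambda$ is dominant. The \emph{translation principle}, \cite[II.7.6 and II.7.9]{Jan}, says that tensoring with $L(\mu-\lambda)$ and projecting onto the linkage class of $\mu$ is an equivalence from the modules in the linkage class of $\lambda$ to those in the class of $\mu$. An indecomposable module lies in a single class, \cite[II.7.3]{Jan}. So if $V$ is indecomposable and has $L(\lambda)$ as a composition factor, then $L(\mu-\lambda)\otimes V$ has a direct summand with endomorphism algebra isomorphic to $\End_G(V)$.

Finally, the passage to representation dimension is made, as in \cite{DG}, by \cite[Corollary 3.3]{MO}, which rests on work of Bergh, Oppermann and Rouquier. It states that a finite dimensional $k$-algebra has representation dimension at least $s+1$ if some projective module has endomorphism algebra $k[x_1,\ldots,x_s]/(x_1^{n_1},\ldots,x_s^{n_s})$ with all $n_i>1$. By the Nakayama equivalence, an injective module serves equally well.

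\section{Some polynomially injective modules}

In this section we fix $m\geq1$, a homogeneous polynomial module $U$ whose weights have all entries less than $p^m$, and a direct summand $Q$ of $U\otimes\St_m$. For a $G$-module $V$ we define the $G$-module $\Phi(V)$ by
$$\Phi(V)^{F^m}=\Hom_{G_m}(V,Q)^*.$$
The functor $\Phi$ is covariant, and it is exact because $Q$ is injective over $G_m$.

\begin{lemma}
If $V$ is polynomial then so is $\Phi(V)$.
\end{lemma}

\begin{proof}
By (\ref{inj}) we have embeddings of $T$-modules
$$\Hom_{G_m}(V,Q)\hookrightarrow\Hom_{G_m}(U^*\otimes V,\St_m)\hookrightarrow V^*\otimes U\otimes k_{(p^m-1)\de}.$$
So each weight $\zeta$ of $\Phi(V)$ satisfies $p^m\zeta=\nu-\eta-(p^m-1)\de$ for some weights $\nu$ of $V$ and $\eta$ of $U$. Since $\de_n=0$, we get $p^m\zeta_n=\nu_n-\eta_n>-p^m$, and hence $\zeta_n\geq0$. The set of weights of $\Phi(V)$ is stable under permutation of the entries, so all entries are non-negative.
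\end{proof}

\begin{proposition}
Let $J$ be a $G$-module.

(i) If $J$ is polynomially injective then so is $Q\otimes J^{F^m}$.

(ii) The natural algebra map $\End_G(Q)\otimes\End_G(J)\to\End_G(Q\otimes J^{F^m})$ is an isomorphism.
\end{proposition}

\begin{proof}
(i) The module $Q\otimes J^{F^m}$ is polynomial. Taking fixed points first under $G_m$ and then under $G$ gives, naturally in $V$,
$$\Hom_G(V,Q\otimes J^{F^m})=(\Hom_{G_m}(V,Q)\otimes J^{F^m})^G\cong\Hom_G(\Phi(V),J).$$
By Lemma 3.1 and the exactness of $\Phi$, this is an exact functor of the polynomial module $V$.

(ii) The module $\Phi(Q)$ is polynomial by Lemma 3.1, and it has degree $0$ since $Q$ is homogeneous. Thus $G$ acts trivially on $\End_{G_m}(Q)$, and
\[\End_G(Q\otimes J^{F^m})=(\End_{G_m}(Q)\otimes\End_k(J)^{F^m})^G=\End_G(Q)\otimes\End_G(J).\qedhere\]
\end{proof}

\section{Some truncated polynomial algebras}

We put $A=k[x]/(x^n)$ and $\sigma=(p-1)\de$.

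\begin{lemma}
$\End_G(E\otimes\St)\cong A$.
\end{lemma}

\begin{proof}
Let $w$ be a highest weight vector of $\St$. The orbit $Bw$ spans $\St$, so for any $G$-module $X$ the subspace $X\otimes w$ generates $X\otimes\St$ under $B$.

Take $X=E^*\otimes E$, so that $\End_G(E\otimes\St)\cong\Hom_G(X\otimes\St,\St)$. By (\ref{inj}), an element $f$ of the latter space is determined by the $B$-homomorphism $\pi\circ f$, and hence by the restriction of $\pi\circ f$ to $X\otimes w$. This restriction vanishes on $X^\nu\otimes w$ for every weight $\nu\neq0$. Therefore $\dim\End_G(E\otimes\St)\leq\dim X^0=n$.

It remains to find an endomorphism $x$ with $x^n=0$ and $x^{n-1}\neq0$. Let $e_{ij}\in\mathfrak{gl}_n$ be the matrix units. The Casimir tensor $\Omega=\sum_{i,j}e_{ji}\otimes e_{ij}$ is $G$-invariant, so it acts on $E\otimes\St$ as a $G$-endomorphism. Put $u_i=v_i\otimes w$. For $j>i$ we have $e_{ij}w=0$, and for $j<i$ we have $v_j\otimes e_{ij}w=e_{ij}u_j-u_i$. Hence
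$$\Omega u_i=\sum_j v_j\otimes e_{ij}w=(\sigma_i-i+1)u_i+\sum_{j<i}e_{ij}u_j.$$
In $k$ we have $\sigma_i-i+1=(p-1)(n-i)-i+1=1-n$, whatever the value of $i$. So the endomorphism $x=\Omega+n-1$ satisfies
$$xu_i=\sum_{j<i}e_{ij}u_j.$$
Since $x$ commutes with the action of $\mathfrak{gl}_n$, induction on $i$ gives
$$x^iu_i=0,\qquad x^{i-1}u_i=e_{i,i-1}\cdots e_{32}e_{21}u_1.$$
The $u_i$ generate $E\otimes\St$, so $x^n=0$. The $B$-homomorphism $1\otimes\pi$ sends $x^{n-1}u_n$ to $e_{n,n-1}\cdots e_{21}v_1\otimes\pi(w)=v_n\otimes\pi(w)$, so $x^{n-1}\neq0$.
\end{proof}

\begin{lemma}
For $0\leq a<p$ there are a polynomial module $U_a$ of degree $a$ and a direct summand $Q_a$ of $U_a\otimes\St$ such that $\End_G(Q_0)=k$ and $\End_G(Q_a)\cong A$ for $a\neq0$.
\end{lemma}

\begin{proof}
Take $U_0=k$ and $Q_0=\St$. For $0<a<p$ and $\lambda=\sigma+a\ep_1$, the integer $\lambda_i-\lambda_j+j-i$ is $p(j-i)$ if $1<i<j$, and is $p(j-1)+a$ if $1=i<j$. So $\sigma+a\ep_1$ lies in the same facet as $\sigma+\ep_1$. The module $E\otimes\St$ has highest weight $\sigma+\ep_1$ and is indecomposable by Lemma 4.1. The translation principle now provides $Q_a$, with $U_a=L((a-1)\ep_1)\otimes E$.
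\end{proof}

\begin{proposition}
Let $M\geq1$ and $N,t,b\geq0$ be integers with $N+t<p^M$, and suppose that $N$ has exactly $s$ non-zero digits in base $p$. Put
$$r=(p^M-1)|\de|+N+nt+p^Mb.$$
Then $\End_G(I(\mu))\cong A^{\otimes s}$ for some $\mu\in\Lambda^+(n,r)$.
\end{proposition}

\begin{proof}
Write $N=\sum_{i<M}a_ip^i$ with $0\leq a_i<p$, and put
$$U=D^{\otimes t}\otimes\bigotimes_{i<M}U_{a_i}^{F^i},\qquad Q=D^{\otimes t}\otimes\bigotimes_{i<M}Q_{a_i}^{F^i},\qquad I=Q\otimes(S^bE)^{F^M}.$$
Then $Q$ is a direct summand of $U\otimes\St_M$, and the entries of the weights of $U$ are at most $t+N<p^M$. By Proposition 3.2(i), $I$ is polynomially injective, and its degree is $r$.

The one dimensional factor $D^{\otimes t}$ has no effect on endomorphisms. Removing $Q_{a_0},Q_{a_1},\ldots$ in turn, by Proposition 3.2(ii) with $m=1$, we get
$$\End_G(I)\cong\bigotimes_{i<M}\End_G(Q_{a_i})\otimes\End_G(S^bE)\cong A^{\otimes s}.$$
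This algebra is local, so $I$ is indecomposable and is one of the $I(\mu)$.
\end{proof}

\begin{theorem}
Let $P=p^m>n$, let $h\geq1$ and let
$$r\geq((P-1)|\de|+1)\frac{P^h-1}{P-1}.$$
Then for some $\mu\in\Lambda^+(n,r)$ and some $s\geq h$ we have
$$\End_G(I(\mu))\cong k[x_1,\ldots,x_s]/(x_1^n,\ldots,x_s^n).$$
\end{theorem}

\begin{proof}
The hypothesis says that $r-(P^h-1)|\de|\geq1+P+\cdots+P^{h-1}$. Expanding the excess in base $P$, we can write
$$r=(P^h-1)|\de|+\sum_{j<h}c_jP^j+P^hb,\qquad 1\leq c_j\leq P,\quad b\geq0.$$
Put $(N_j,t_j)=(c_j,0)$ if $c_j<P$, and $(N_j,t_j)=(P-n,1)$ if $c_j=P$. Since $2\leq n<P$, in both cases
$$c_j=N_j+nt_j,\qquad N_j\geq1,\qquad N_j+t_j<P.$$
Let $N=\sum_jN_jP^j$ and $t=\sum_jt_jP^j$. Then $N+t<P^h$. Also $N$ has $h$ non-zero digits in base $P$, and so at least $h$ in base $p$. Apply Proposition 4.3 with $M=mh$.
\end{proof}

The criterion quoted at the end of Section 2 now gives the following.

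\begin{corollary}
Under the hypotheses of Theorem 4.4, the representation dimension of $S(n,r)$ is at least $h+1$.
\end{corollary}

\section{Remarks on rank two and the quantum case}

Let $P=p^m>2$ and put $\beta(h)=P+P^2+\cdots+P^h$. This is the bound of Theorem 4.4 for $n=2$.

\subsection*{Reduction to rank two}

There is an idempotent $e\in S(n,r)$ with $eS(n,r)e\cong S(2,r)$, and the same is true of the quantised Schur algebras $S_q(n,r)$, \cite[Section 4.2]{Do}. For any algebra $S$ and idempotent $f\in eSe$ we have $fSf=f(eSe)f$. So the endomorphism algebra of an indecomposable projective (equivalently, injective) module in rank two occurs as such in every rank. Theorem 4.4 for $n=2$ therefore gives the following, which is stronger than Corollary 4.5 when $n>2$.

\begin{corollary}
If $h\geq1$ and $r\geq\beta(h)$ then, for every $n\geq2$, the representation dimension of $S(n,r)$ is at least $h+1$.
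\end{corollary}

\subsection*{The quantum case}

Let $q\in k$ be a primitive $l$th root of unity, $l>1$. Let $G_q$ be the quantum general linear group of degree $2$, as in \cite{Do}, with Frobenius morphism $F:G_q\to G=\GL_2(k)$ and infinitesimal subgroup $\Ginf$. A subscript $q$ marks modules for $G_q$, and $\nabla_q(\tau)$ is the induced module of highest weight $\tau$. The module $\St_q=S^{l-1}E_q$ is irreducible and injective over $\Ginf$, \cite[Section 3.2]{Do}. The $\Ginf$-fixed points of a $G_q$-module form a submodule $Z^F$, for some $G$-module $Z$, \cite[Proposition 1.5]{DoStd}.

These are the properties used in Section 3. So Lemma 3.1 and Proposition 3.2 hold for a summand $Q$ of $U\otimes\St_q$ and a $G$-module $J$, with $l$, $\Ginf$, $F$ in place of $p^m$, $G_m$, $F^m$. The order of tensor factors causes no difficulty. We write $\Hom_k(V,Y)$ as $V^*\otimes Y$, using the dual for which the fixed points are the homomorphisms, and put $H(V)=(V^*\otimes Q)^{\Ginf}$. The three displays in those proofs then read
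\begin{align*}
H(V)&\hookrightarrow V^*\otimes U\otimes k_{(l-1,0)},\\
\Hom_{G_q}(V,Q\otimes J^F)&=(H(V)\otimes J^F)^{G_q},\\
\End_{G_q}(Q\otimes J^F)&=((J^F)^*\otimes H(Q)\otimes J^F)^{G_q},
\end{align*}
and no two factors are interchanged.

\begin{theorem}
If $h\geq1$ and $r\geq l\beta(h+1)$ then, for every $n\geq2$, the representation dimension of $S_q(n,r)$ is at least $h+2$.
\end{theorem}

\begin{proof}
By the reduction above it is enough to find a suitable indecomposable injective module for $n=2$. Write $r=l-1+a+lr'$ with $0\leq a<l$, and put $\lambda=(l-1,a)$. The module $Q=I_q(\lambda)$ is a direct summand of $S^aE_q\otimes\St_q$, \cite[Section 2.1]{Do}. By reciprocity, \cite[Section 4]{DoStd},
$$\dim\End_{G_q}(Q)=\sum_\tau[\nabla_q(\tau):L_q(\lambda)]^2,$$
where $\tau=(l-1+j,a-j)$ and $0\leq j\leq a$. If $2j\leq a$ then $\nabla_q(\tau)$ is irreducible. Otherwise its composition factors are $L_q(\tau)$ and $L_q(l-1+a-j,j)$, as one sees from characters and Steinberg's tensor product theorem (cf.\ \cite[Section 3.4]{Do}). Only $j=0$ and $j=a$ contribute to the sum. So the local algebra $\End_{G_q}(Q)$ is $k$ if $a=0$ and is $k[x]/(x^2)$ if $a>0$.

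If $a=0$ then $r'\geq\beta(h+1)$, and if $a>0$ then $r'\geq\beta(h+1)-1\geq\beta(h)$. In either case Theorem 4.4 and the quantum form of Proposition 3.2 give $\mu\in\Lambda^+(2,r')$ such that $Q\otimes I(\mu)^F$ is an injective $S_q(2,r)$-module with endomorphism algebra $(k[x]/(x^2))^{\otimes s}$, where $s\geq h+1$. The criterion of Section 2 completes the proof.
\end{proof}

For $P>n$ the hypothesis of \cite[Theorem 5.3]{DG} is
$$r\geq(lP-1)|\de|+1+lP((P-1)|\de|+1)\frac{P^h-1}{P-1}.$$
As $|\de|\geq1$, it implies $r\geq l\beta(h+1)$. Thus Theorem 5.2 contains that result for algebraically closed $k$.

\end{document}
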